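# Quenched Kitaev chain: relaxation at every time and the first revival

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a Kitaev ring that is suddenly cut into two rings, and ask how long the generalized Gibbs ensemble (GGE) describes one of them, of length $L$. The rigorous bounds available for every time, rather than most times, end at $t=O(L)$. For almost every weak perturbation of the chain by conserved charges of exponentially decaying strength, we prove that few-body observables stay close to the GGE at every late time up to $e^{o(L)}$. This is optimal: after a thermal preparation, the first revival of height $\delta$ occurs at time $e^{\Theta(\delta L)}$. For the unperturbed chain, at every nonzero field, we prove that the GGE holds at every late time up to $\exp[o((\ln L)^{3/2})]$. The relaxation bounds allow non-Gaussian initial states.

## I. Introduction

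Analogue models bring questions about horizons into the laboratory [1], but they are finite systems. Byju, Lochan and Shankaranarayanan [2] proposed cutting a Kitaev ring in two as an analogue of the decoupling of modes in gravitational collapse. Their numerics show the occupation number and the hopping approaching the GGE [3], with a $1/t$ decay of the former. The out-of-time-order correlator (OTOC) settles at $-1/2$. Later the signal goes around the ring and fluctuations return, more weakly in larger rings.

A finite system must eventually recur, so a GGE description can hold only in a window of time. Our goal is to find the length of this window.

Earlier rigorous work is of two kinds.

- **Bounds at every time.** Building on Ref. [4], Gluza, Eisert and Farrelly [5] proved power-law relaxation for translation-invariant hopping models and a broad class of clustering states, including inhomogeneous ones. Their window ends at a time proportional to $L$, when the signal first returns. Murthy and Srednicki [6] obtained the relaxation exponents semi-quantitatively, with $L\to\infty$ taken first.
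- **Bounds at most times.** Refs. [7,8] treat local perturbations of thermal states in this sense. For free fermions with a nonresonant spectrum, Riddell, Pagliaroli and Alhambra [9] bound the infinite-time frequency of large fluctuations and estimate an average recurrence time. Such bounds do not exclude a revival at any particular time.

Refs. [10,11] give general bounds on the time by which a whole state recurs. That is a much rarer event than the partial revival of one observable.

We extend the every-time window from linear to exponential for generic couplings, and determine the order of $\ln t$ at the first revival. For the exact Hamiltonian of Ref. [2] we extend it from linear to superpolynomial. The reduction to a one-particle propagator follows Refs. [4–6]. The new part is the control of this propagator long after it has wound around the ring.

Section II sets up the model. Section III states the results, Section IV proves them, and Section V concludes.

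## II. Model and setup

### A. Model Hamiltonian

On a periodic ring of $L$ sites, with real $J,h\neq0$, the Kitaev Hamiltonian is

$$H=-\frac J2\sum_j\big(a_{j+1}^\dagger a_j+a_j^\dagger a_{j+1}^\dagger+\text{h.c.}\big)-h\sum_j a_j^\dagger a_j .$$

Let $\gamma_{j,1}=a_j+a_j^\dagger$ and $\gamma_{j,2}=i(a_j^\dagger-a_j)$. The operators

$$Q_r=-\frac i4\sum_j\sum_\pm\big(h\,\gamma_{j\pm r,1}+J\,\gamma_{j\pm r+1,1}\big)\gamma_{j,2}$$

are local conserved charges [12], and $H=Q_0$ up to a constant. We consider

$$H_\xi=Q_0+\sum_{r\ge0}\xi_rQ_r .$$

Its momenta are $k\in2\pi\mathbb Z/L$ and its quasiparticle energies are

$$\varepsilon_k=E_k\Big(1+\sum_{r\ge0}\xi_r\cos rk\Big),\qquad E_k=|h+Je^{ik}| .$$

Write $u=(j,1)$ or $(j,2)$. The Heisenberg equations give $\gamma_u(t)=\sum_vG_{uv}(t)\gamma_v$. Here $G$ is real and orthogonal, with $2\times2$ blocks

$$G(x,t)=\frac1L\sum_ke^{ikx}\big[e^{-it\varepsilon_k}\Pi_+(k)+e^{it\varepsilon_k}\Pi_-(k)\big],\qquad 
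\Pi_\pm=\frac12\begin{pmatrix}1&\mp i\bar z_k\\ \pm iz_k&1\end{pmatrix},\tag{1}$$

where $z_k=(h+Je^{ik})/E_k$, and $z_k=1$ if $E_k=0$. The projectors $\Pi_\pm$ do not depend on $\xi$ and have bounded variation in $k$.

We treat two cases.

- **The nearest-neighbor chain** has $\xi=0$. This is the model of Ref. [2].
- **The long-range chain** has independent centered Gaussian $\xi_r$ with standard deviations $\sigma e^{-\kappa r}$, for any fixed $\sigma,\kappa>0$. They are drawn once and used for all sizes. We restrict to the event $\sum_r(1+r)^3|\xi_r|\le\lambda_0$, where $\lambda_0(J,h)<1$ is fixed in Sec. IV B. Its probability tends to one as $\sigma\to0$.

Both chains are translation invariant.

### B. The quench and covariance matrix

A ring of $N=L+L'$ sites is prepared in an even, translation-invariant state. At $t=0$ it is cut, and each piece is closed into a ring evolving under $H_\xi$. We observe the ring with sites $1,\dots,L$ and call its new bond $(L,1)$ the *seam*.

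The initial covariance $\Gamma_{uv}=\langle\gamma_u\gamma_v\rangle-\delta_{uv}$ has blocks $g(x-y)$. We call the state **clustering** if, with constants $B_n$ independent of $N$,

$$\sum_r(1+|r|_N)\|g(r)\|\le B_2,\qquad \sum\big|\langle\gamma_{u_1}\cdots\gamma_{u_n}\rangle_c\big|\le B_n\quad(n\ge4).\tag{2}$$

Here $|r|_N$ is the distance on the large ring and $\langle\cdots\rangle_c$ is the connected correlator. The second sum runs over all indices but one, which is arbitrary. Any state whose connected correlators decay exponentially in the diameter of their arguments is clustering, whether or not it is Gaussian.

We call the state **thermal** if it is a Gibbs state of $H_\xi$ with $0<\beta<\infty$, or the ground state when $|h|\ne|J|$. A thermal state is Gaussian with symbol

$$\hat g_\beta(k)=\tanh(\beta\varepsilon_k/2)\,(\Pi_+-\Pi_-).\tag{3}$$

This is analytic in a strip around the real axis, because $|\xi_r|\le Ce^{-\kappa r/2}$ almost surely. Its Fourier coefficients $g_\beta(r)$ therefore decay exponentially, and $g(r)=\sum_{w\in\mathbb Z}g_\beta(r+wN)$. So thermal states are clustering.

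### C. Observables and GGE

The GGE is $\rho_{\rm GGE}\propto\exp(-\sum_k\lambda_k\hat n_k)$, with the occupations $\hat n_k$ of the post-quench modes fixed at their initial values. Equivalently, it is the Gaussian state with symbol

$$\sum_\pm\Pi_\pm\hat\Gamma(k)\Pi_\pm,\qquad \hat\Gamma(k)=\frac1L\sum_{x,y=1}^Le^{-ik(x-y)}\Gamma_{xy}.\tag{4}$$

An observable $O$ is a product of $p$ Majorana operators at arbitrary positions on the observed ring. We study

$$D_O(t)=\big|\langle O(t)\rangle-\langle O\rangle_{\rm GGE}\big| .$$

Positive constants $C,c$ may change from line to line. They may depend on $J,h,\sigma,\kappa,\xi,p$ and on $\beta$ or the $B_n$. They never depend on $L$, $L'$, $t$ or the positions.

## III. Results

### A. Relaxation at every time

Define

$$\Phi(t)=\begin{cases}t^{-1/3}+L^{-1/4000}+\sqrt{\ln t/L}&\text{(long-range chain)},\\[1mm] t^{-1/3}+\exp\!\big[-c\,(\ln L)^3/\ln^2(L+t)\big]&\text{(nearest-neighbor chain)}.\end{cases}$$

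**Theorem 1.** *For the nearest-neighbor chain, and for almost every long-range chain, the following hold for all sizes and all $t\ge1$.*

*(a) For a clustering state, $D_O(t)\le C\,\Phi(t)$.*

*(b) For a thermal state, $D_O(t)\le C\,\Phi(t)^2$.*

*(c) For a thermal state, if $t\le cL$ and $O$ lies within distance $ct$ of the seam, then $D_O(t)\le C/t$.*

So $D_O\to0$ whenever $t,L\to\infty$ with $\ln t=o(L)$ in the long-range chain, or with $\ln t=o((\ln L)^{3/2})$ in the nearest-neighbor chain. The critical points $|h|=|J|$ are included. Part (c) is the $1/t$ law of Ref. [2] as an upper bound. The exponent $1/4000$ has not been optimized.

### B. The first revival

Let $t_\delta$ be the first time $t\ge L$ at which $D_O(t)\ge\delta$.

**Theorem 2.** *For almost every long-range chain in a thermal state, there is a quadratic observable $O$ at fixed distance from the seam, and there are constants $c,C,\delta_0>0$, such that*

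$$e^{c\delta L}\le t_\delta\le e^{C\delta L}$$

*for every $0<\delta\le\delta_0$, all sufficiently large $L$ (depending on $\delta$), and all $L'\ge L$.*

Hence the term $\ln t/L$ in Theorem 1(b) has the right order. The same scale $e^{\delta L}$ appears in the infinite-time tail bounds of Ref. [9]. Here it is shown to govern the *first* return.

### C. Occupation number, hopping and OTOC

The occupation number, the hopping and their products are finite sums of Majorana monomials, so Theorem 1 applies to them.

The OTOC of Ref. [2] is $F_{ij}(t)=\frac18\langle[\gamma_u(t),\gamma_v]^2\rangle$ with $u=(i,1)$ and $v=(j,2)$. Since $\{\gamma_u(t),\gamma_v\}=2G_{uv}$, we have $F_{ij}=\frac12(G_{uv}^2-1)$. The propagator bounds below then give, in any state,

$$0\le F_{ij}(t)+\tfrac12\le C\,\Phi(t)^2 .$$

## IV. Analytical understanding

### A. Reduction to one exponential sum

Define

$$S(t)=\max_{x\in\mathbb Z}\ \max_{I\subset[0,\pi]}\Big|\frac1L\sum_{k\in I}e^{i(kx-t\varepsilon_k)}\Big|,$$

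where $I$ runs over intervals. Since $\varepsilon_{-k}=\varepsilon_k$, summation by parts bounds $L^{-1}\sum_kF(k)e^{i(kx\pm t\varepsilon_k)}$ by $CS(t)$ for any $F$ of bounded variation. In particular $|G_{uv}|\le CS$. The rows of $G$ are unit vectors, so also $1/L\le CS^2$.

**Lemma 1.** *For a clustering state, $D_O(t)\le C[S(t)^2+S(2t)]$. For a thermal state, $D_O(t)\le CS(t)^2$.*

*Proof.* On the observed ring write $\Gamma=\Gamma^{\rm c}+\Delta$. Here $\Gamma^{\rm c}_{xy}=g(r)$, with $r\equiv x-y \pmod L$ and $-L/2<r\le L/2$, is a circulant matrix.

The block $\Delta_{xy}$ vanishes unless $\ell=L-|x-y|\le L/2$. For each such $\ell$ there are $2\ell$ pairs $(x,y)$, and both arguments of $g$ in $\Delta_{xy}$ have $|\cdot|_N\ge\ell$. Hence (2) gives

$$\sum_{u,v}|\Delta_{uv}|\le C .\tag{5}$$

For a thermal state we also have $\|\Delta_{xy}\|\le Ce^{-c\ell}$.

Let $\hat g(k)$ be the symbol of $\Gamma^{\rm c}$. It is Lipschitz by (2), and $\hat\Gamma(k)=\hat g(k)+O(1/L)$ by (5). The matrix $G\Gamma^{\rm c}G^T$ has symbol

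$$\sum_\pm\Pi_\pm\hat g\,\Pi_\pm+\sum_\pm e^{\mp2it\varepsilon_k}\Pi_\pm\hat g\,\Pi_\mp .$$

The first sum equals (4) up to $O(1/L)$. The second contributes at most $CS(2t)$ to each matrix element. For a thermal state $\hat g=\hat g_\beta+O(e^{-cL})$, so by (3) the second sum is exponentially small. In that case

$$\Gamma_{uv}(t)-\Gamma^{\rm GGE}_{uv}=(G\Delta G^T)_{uv}+O(1/L).\tag{6}$$

In both cases $|(G\Delta G^T)_{uv}|\le CS^2$ by (5).

For $n\ge4$, multilinearity and $2|ab|\le a^2+b^2$ give

$$\big|\langle\gamma_{u_1}(t)\cdots\gamma_{u_n}(t)\rangle_c\big|\le(CS)^{n-2}\sum_{v_1,\dots,v_n}\frac{G_{u_1v_1}^2+G_{u_2v_2}^2}{2}\,\big|\langle\gamma_{v_1}\cdots\gamma_{v_n}\rangle_c\big|\le B_n(CS)^{n-2}.$$

Expand $\langle O(t)\rangle$ in connected correlators and compare with Wick's theorem for the GGE. This proves the lemma. ∎

Parts (a) and (b) of Theorem 1 now follow from

$$S(t)\le C\,\Phi(t).\tag{7}$$

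We prove (7) in Secs. IV B, C and E. Since $S\le1$, we may assume that $L$ is large.

### B. Early times

Write $e(y)=e^{2\pi iy}$. We use two classical estimates for a real function $f$ on an interval of length at most $L$ [13, Theorems 2.1 and 2.2].

- **Kusmin–Landau.** If $f'$ is monotone and $\theta\le|f'|\le1/2$, then $|\sum_ne(f(n))|\le C/\theta$.
- **Van der Corput.** If $\lambda\le|f''|\le\Lambda$, then $|\sum_ne(f(n))|\le C(L\Lambda+1)\lambda^{-1/2}$.

We apply them to

$$f(n)=\frac{kx-t\varepsilon_k}{2\pi},\qquad k=\frac{2\pi n}{L}.\tag{8}$$

The function $E$ is smooth on $[0,\pi]$, and $(E^2)'''=-(E^2)'$. So at a point with $E>0$ and $E''=0$ we have $E'''=-E'$. This value is nonzero, because $(E^2)'$ and $(E^2)''$ have no common zero. At a gapless endpoint $E=2|J|\sin(|k-k_0|/2)$, and again $E'$ and $E'''$ are nonzero.

Thus $[0,\pi]$ splits into finitely many intervals of two types:

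$$\text{(i) } |\varepsilon''|\ge c_0,\qquad\text{(ii) } |\varepsilon'|\ge c_0\ \text{ and }\ |\varepsilon'''|\ge c_0 .$$

We fix $\lambda_0$ so small that one such partition works for all allowed $\xi$.

On an interval where $|\varepsilon''|\ge b$, van der Corput's estimate bounds the normalized sum by $C(1+t/L)(tb)^{-1/2}$. In type (ii), the set where $|\varepsilon''|<b$ is an interval of length $O(b)$. Choosing $b=t^{-1/3}(1+t/L)^{2/3}$ gives

$$S(t)\le C\big(t^{-1/3}+L^{-1/6}\big),\qquad 1\le t\le L^{3/2}.\tag{9}$$

This proves (7) in that range for both chains.

*Proof of Theorem 1(c).* Let $t\le cL$ and $|x|\le c_0t/2$. Intervals of type (i) contribute $O(t^{-1/2})$. In type (ii), $f'=(x-t\varepsilon')/L$ is monotone on at most two pieces, and $c_0t/(2L)\le|f'|\le1/2$. These intervals therefore contribute $O(1/t)$. Hence $\|G(x,t)\|\le Ct^{-1/2}$.

Insert this in (6). The entries of $\Delta$ farther than $ct$ from the seam contribute $O(e^{-ct})$, and the others contribute $O(1/t)$. Wick's theorem extends the bound to all $O$. ∎

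### C. Late times in the long-range chain

Probabilities below refer to the unrestricted Gaussian law. Almost sure statements then also hold on the event of Sec. II A.

For an integer vector $n=(n_k)$ supported on momenta in $(0,\pi)$, the variable $n\cdot\varepsilon=\sum_kn_k\varepsilon_k$ is Gaussian. If $s(n)$ is its standard deviation, then

$$\big|\mathbb E\,e^{it\,n\cdot\varepsilon}\big|=e^{-t^2s(n)^2/2}.\tag{10}$$

Only about $\ln t$ of the couplings have a random effect at time $t$, and this can be far fewer than the number of modes. We need to show that they still randomize every relevant combination of phases. We do so with test polynomials.

**Lemma 2.** *For any real polynomial $P$ of degree at most $R$, with $\|P\|=\max_{[-1,1]}|P|$,*

$$s(n)\ge\frac{\sigma e^{-\kappa R}}{\sqrt2\,\|P\|}\Big|\sum_kn_kE_kP(\cos k)\Big| .$$

*Proof.* Put $A_r=\sum_kn_kE_k\cos rk$, so that $s(n)^2=\sum_r\sigma^2e^{-2\kappa r}A_r^2$. Write $P(\cos k)=\sum_{r\le R}P_r\cos rk$. Parseval's identity gives $\sum_rP_r^2\le2\|P\|^2$. Now apply the Cauchy–Schwarz inequality to $\sum_rP_rA_r$. ∎

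We also use that, for $k,k'\in[q,\pi-q]$,

$$E_k\ge cq,\qquad|\cos k-\cos k'|\ge q\,|k-k'|/3 .\tag{11}$$

**Step 1: $L^{3/2}\le t\le\exp(L^{9/10})$.** Fix $t$ and $x$, and set

$$q=L^{-1/4000},\qquad d=\Big\lfloor\frac{\ln t}{30\ln(1/q)}\Big\rfloor,\qquad w=\lfloor qL/d\rfloor .$$

Then $200\le d\le L^{9/10}$, $\;t^{-1/30}\le q^d\le t^{-1/60}$, and $w\ge qL/(2d)$.

Cut the momenta in $[q,\pi-q]$ into consecutive blocks of $w$ momenta, discarding an incomplete last block. There are at most $2d/q$ blocks. Let $Y_b$ be the average of $e^{i(kx-t\varepsilon_k)}$ over block $b$.

If fewer than $2d$ blocks have $|Y_b|>q$, then the normalized sum over every interval $I$ is $O(q)$. Otherwise there are $d$ pairwise nonadjacent blocks $b_1<\dots<b_d$ with $|Y_{b_i}|>q$. There are at most $(2e/q)^d$ possible choices of these blocks.

Fix one choice and expand $\mathbb E\prod_i|Y_{b_i}|^2$ as an average over momenta $k_i,k_i'$ in block $b_i$. The terms with $k_i=k_i'$ for all $i$ contribute $w^{-d}$.

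In any other term, $k_i\neq k_i'$ for some $i$. Let $n$ be the integer vector of that term. Let $P$ be the monic polynomial whose roots are the cosines of the $2d-1$ momenta other than $k_i$. Then $\|P\|\le2^{2d-1}$, and only $k_i$ survives in the sum of Lemma 2.

Momenta in blocks $b_i$ and $b_j$ differ by at least $2\pi w|i-j|/L\ge\pi q|i-j|/d$. Hence (11) gives

$$|P(\cos k_i)|\ge\frac qL\prod_{j\ne i}\Big(\frac{q^2|i-j|}{d}\Big)^2\ge\frac{q^{4d-3}}{L\,(2e)^{2d}} .$$

The last step uses $(i-1)!\,(d-i)!\ge(d-1)!/2^{d-1}$ and $d!\ge(d/e)^d$.

For large $L$, Lemma 2 now gives $s(n)\ge q^{5d}/L\ge t^{-5/6}$. By (10), the term has modulus at most $\exp(-t^{1/3}/2)$. Markov's inequality bounds the probability that $2d$ blocks have $|Y_b|>q$ by

$$\Big(\frac{2e}{q^3}\Big)^d\Big[w^{-d}+e^{-t^{1/3}/2}\Big]\le\Big(\frac{4ed}{q^4L}\Big)^d+t\,e^{-t^{1/3}/2}\le2t^{-6}.$$

Here we used $4ed/L\le q^{364}$ and $q^{360d}\le t^{-6}$. Only $x \bmod L$ matters, so

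$$\mathbb P\big[S(t)>CL^{-1/4000}\big]\le2Lt^{-6}.\tag{12}$$

**Step 2: $t\ge\exp(L^{9/10})$.** Let $\eta=L^{-1/20}$, and let $\mathcal K$ be the set of momenta in $[\eta,\pi-\eta]$. The next lemma uses Chebyshev polynomials in the manner of Ref. [14].

**Lemma 3.** *If $n\ne0$ is supported on $\mathcal K$ and $\sum_k|n_k|\le3L$, then $s(n)\ge\exp(-CL^{3/5})$.*

*Proof.* Let $y_0$ be the largest value of $\cos k$ on the support of $n$. We may assume $y_0\ge0$. Otherwise use the smallest value and reflect $y\to-y$.

By (11), the other values lie in $[-1,y_1]$, where $y_1=y_0-\eta/L\ge-1/2$. With $T_R$ the Chebyshev polynomial, take

$$P(y)=T_R\Big(\frac{2y+1-y_1}{1+y_1}\Big),\qquad R=\lceil L^{3/5}\rceil .$$

Then $|P|\le1$ on $[-1,y_1]$, and $\|P\|\le T_R(7)\le14^R$. Moreover,

$$P(y_0)\ge T_R(1+\eta/L)\ge\tfrac12e^{R\sqrt{\eta/L}}\ge\tfrac12\exp(L^{3/40}).$$

The sum in Lemma 2 therefore has modulus at least $c\eta\exp(L^{3/40})-CL\ge1$. ∎

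Put $m=\lceil\ln t\rceil$. We may assume $m\le L$, since (7) is trivial otherwise. Let

$$Z=\frac1L\sum_{k\in I\cap\mathcal K}e^{i(kx-t\varepsilon_k)}$$

and expand $\mathbb E|Z|^{2m}$. At most $m!\,L^m$ terms have $n=0$. All the others have $s(n)\ge t^{-1/2}$ by Lemma 3. Thus

$$\mathbb E|Z|^{2m}\le(m/L)^m+e^{-t/2},\qquad \mathbb P\big[|Z|>e^3\sqrt{m/L}\big]\le2t^{-6}.$$

The momenta outside $\mathcal K$ contribute $O(\eta)$, and $\eta\le\sqrt{\ln t/L}$. A union bound over $x$ and $I$ gives

$$\mathbb P\big[S(t)>C\sqrt{\ln t/L}\big]\le2L^3t^{-6}.\tag{13}$$

**Step 3: all times at once.** The constants in (12) and (13) are deterministic. Sum these bounds over $t\in\mathbb Z/L$ with $t\ge L^{3/2}$. The total is $O(L^{-7/2})$, which is summable in $L$.

By the Borel–Cantelli lemma, almost surely (7) holds at all these times for all large $L$. Finally, $S$ is Lipschitz in $t$ with constant $\max_k|\varepsilon_k|\le C$, so passing to real $t$ costs only $C/L$. Together with (9), this proves (7) for the long-range chain. ∎

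### D. Revivals

*Proof of Theorem 2.* The lower bound follows from Theorem 1(b). For the upper bound, we average over time with a positive weight that favors aligned phases, as in the resonance method [15].

*The observable.* The symbol (3) is not constant, because the phase $z_k$ is not. So for some $r\ge1$ an entry of $g_\beta(r)$ has modulus $g_*>0$. Take $O=i\gamma_u\gamma_v$ with $u$ on site $1$ and $v$ on site $L+1-r$, choosing the components that correspond to this entry.

For $L'\ge L$ these sites were far apart before the quench, so $\Gamma_{uv}\to0$. Hence $|\Delta_{uv}|\to g_*$ as $L\to\infty$.

*Time averages.* Fix a rational $a\in(0,1]$ and put $T=e^{aL}$. Let $F(\theta)=\sum_nc_ne^{in\cdot\theta}$ be a deterministic trigonometric polynomial in $(\theta_k)_{k\in\mathcal K}$ with all $|n_k|\le3$. Write $\int F=c_0$ for its mean over the torus. Write $\overline F$ for the average of $F(t\varepsilon)$ over $t\in[T,T+\sqrt T]$.

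Expand $\mathbb E|\overline F-c_0|^2$ over pairs $n,n'\neq0$ and times $t,t'$. For large $L$, Lemma 3 gives $s\ge T^{-1/8}$ for each nonzero vector among $n$, $n'$ and $n-n'$. We also have $s\le CL$.

- If $n\neq n'$, the phase $t(n-n')\cdot\varepsilon+(t-t')\,n'\cdot\varepsilon$ has standard deviation at least $T^{7/8}-CL\sqrt T\ge\sqrt T$. Its characteristic function has modulus at most $e^{-T/2}$.
- If $n=n'$, the average of $e^{-(t-t')^2s(n)^2/2}$ over $t,t'$ is at most $CT^{-3/8}$.

There are at most $7^L$ vectors $n$, so

$$\mathbb E\Big|\overline F-\int F\Big|^2\le CT^{-3/8}\int|F|^2 .\tag{14}$$

*The weight.* Let $\mu^2=a/2$ and

$$W(\theta)=\prod_{k\in\mathcal K}(1+\mu\cos\theta_k).$$

This is a probability density, and $\int W^2\le e^{\mu^2L/4}=T^{1/8}$.

Let $\tilde G(\theta)$ be the sum (1) restricted to $|k|\in\mathcal K$, with $t\varepsilon_k$ replaced by $\theta_{|k|}$. It is a deterministic function of $\theta$, and $G(t)=\tilde G(t\varepsilon)+O(\eta)$ entrywise.

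Apply (14) to $W$ and to $W$ times each product of two entries of $\tilde G$. These are $O(L^4)$ functions. For each one, $|\overline F-\int F|>T^{-1/16}$ has probability at most $CT^{-1/8}$. So almost surely, for every rational $a$ and all large $L$, all these time averages are within $T^{-1/16}$ of their integrals.

Under the density $W$, the $\theta_k$ are independent and $e^{\pm i\theta_k}$ has mean $\mu/2$. Hence $\tilde G$ has mean $(\mu/2)\mathbb 1+O(\eta)$ entrywise, and its entries have covariances $O(1/L)$. Using (5) and $W\ge0$, we obtain

$$\overline W=1+o(1),\qquad\overline{W\,(G\Delta G^T)_{uv}}=\frac a8\,\Delta_{uv}+o(1).$$

By (6), some $t\in[T,T+\sqrt T]$ has $D_O(t)\ge ag_*/10$. For $\delta\le g_*/20$, choose a rational $a$ between $10\delta/g_*$ and $20\delta/g_*$. Then $t_\delta\le2e^{aL}\le e^{C\delta L}$ for large $L$. ∎

### E. Late times in the nearest-neighbor chain

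Now $\varepsilon=E$ and nothing is random. We use the Vinogradov–Korobov method, developed for the Riemann zeta function (see Ref. [16]).

Let $\mathcal J_{s,K}(M)$ count the solutions of $\sum_{i=1}^s(x_i^j-y_i^j)=0$, $1\le j\le K$, in integers $1\le x_i,y_i\le M$. We use Stechkin's form of Vinogradov's mean value theorem [17], as stated in Sec. 1 of Ref. [16]:

$$\mathcal J_{rK,K}(M)\le e^{C\min(r,K)K^2\ln K}\,M^{2rK-\frac12K(K+1)+\frac12K^2(1-1/K)^r},\tag{15}$$

where $C$ is an absolute constant.

Let $\tau=\ln t/\ln L\ge3/2$. We must show that $S(t)\le CL^{-c/\tau^2}$, so we may assume $\tau\le\sqrt{\ln L}$. Put

$$K=\lceil4\tau\rceil\le5\tau,\qquad s=7K^2,\qquad M=\lfloor L^{1/3}\rfloor,\qquad\varrho=L^{-1/200}.$$

**Step 1: Taylor coefficients.** The function $E^2$ has no zero in the strip $0<\operatorname{Re}k<\pi$. For $k\in(\varrho,\pi-\varrho)$, Cauchy's estimate therefore gives

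$$|E^{(j)}(k)|/j!\le C\varrho^{-j}\quad\text{for all }j .\tag{16}$$

For a lower bound, write $E^{(j)}=P_j/E^{2j-1}$. Then $P_0=1$ and

$$P_{j+1}=E^2P_j'-(j-\tfrac12)(E^2)'P_j .$$

By induction, $P_j$ is a trigonometric polynomial of degree $j$ whose $e^{ijk}$ coefficient is $(iJh/2)^j$. Hence

$$|P_j(k)|=|Jh/2|^j\prod_{l=1}^{2j}|e^{ik}-\zeta_{j,l}|$$

for some complex numbers $\zeta_{j,l}$.

Call $k$ *good* if $k\in(\varrho,\pi-\varrho)$ and $|e^{ik}-\zeta_{j,l}|\ge\varrho$ for all $j\le K$ and all $l$. All but $CK^2\varrho L$ of the momenta in $[0,\pi]$ are good. Since $j!\le K^j$ and $K\le5\sqrt{\ln L}$, good momenta satisfy

$$|E^{(j)}(k)|/j!\ge\varrho^{3j},\qquad1\le j\le K.\tag{17}$$

**Step 2: a bilinear sum.** With $f$ as in (8), shifting the summation variable gives

$$\sum_ne(f(n))=\frac1{M^2}\sum_n\sum_{a,b=1}^Me(f(n+ab))+O(M^2).$$

For good $n$, expand $f(n+ab)$ to order $K$. By (16), the remainder is at most

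$$Ct\Big(\frac{2\pi M^2}{\varrho L}\Big)^{K+1}\le CL^{\tau-0.3(K+1)}\le CL^{-0.3}.$$

It is therefore enough to bound

$$U=\sum_{a,b=1}^Me\Big(\sum_{j=1}^K\alpha_ja^jb^j\Big),\qquad\alpha_j=\frac{f^{(j)}(n)}{j!}.$$

By (16) and (17),

$$L^{\tau-1.015j}\le|\alpha_j|\le L^{\tau-0.99j},\qquad2\le j\le K.\tag{18}$$

The position $x$ enters only $\alpha_1$.

**Step 3: Hölder's inequality.** Write $\mathcal J=\mathcal J_{s,K}(M)$ and $N_j=sM^j$. Let $\nu(\lambda)$ count the tuples $(b_1,\dots,b_s)$ with $\sum_ib_i^j=\lambda_j$ for all $j\le K$. Then $\sum\nu=M^s$ and $\sum\nu^2=\mathcal J$. For suitable unimodular numbers $\omega_a$,

$$|U|^s\le M^{s-1}\sum_\lambda\nu(\lambda)|V(\lambda)|,\qquad V(\lambda)=\sum_a\omega_a\,e\Big(\sum_j\alpha_j\lambda_ja^j\Big).$$

A second use of Hölder's inequality gives

$$|U|^{2s^2}\le M^{4s(s-1)}\mathcal J\sum_\lambda|V(\lambda)|^{2s},$$

where $1\le\lambda_j\le N_j$. Expand the last power. Each value of the vector $m_j=\sum_i(a_i^j-a_i'^{\,j})$ occurs at most $\mathcal J$ times. Summing the geometric series in $\lambda$ yields

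$$|U|^{2s^2}\le M^{4s(s-1)}\mathcal J^2\prod_{j=1}^KX_j,\qquad X_j=\sum_{|m|<N_j}\min\Big(N_j,\frac1{2\|\alpha_jm\|}\Big),\tag{19}$$

where $\|\cdot\|$ is the distance to the nearest integer.

**Step 4: the saving.** Always $X_j\le2N_j^2$. If $0<|\alpha_j|\le1/2$, group the $m$ by the integer nearest to $\alpha_jm$. There are $O(N_j|\alpha_j|+1)$ groups, and each contributes $O(N_j+|\alpha_j|^{-1}\ln2N_j)$. So

$$X_j\le CN_j^2\ln(2N_j)\Big[|\alpha_j|+\frac1{N_j}+\frac1{|\alpha_j|N_j^2}\Big].$$

Take $5\tau/4\le j\le5\tau/2$. By (18) and $N_j^2\ge L^{0.665j}$, each term in the bracket is at most $L^{-\tau/8}$. Thus $X_j\le N_j^2L^{-\tau/10}$ for large $L$. There are at least $\tau/2$ such $j$, so

$$\prod_jX_j\le(2s^2)^KM^{K(K+1)}L^{-\tau^2/20}.$$

Insert this in (19), and use (15) with $r=7K$. Since $M^{K^2e^{-7}}\le L^{\tau^2/100}$, we find

$$|U|^{2s^2}\le e^{CK^3\ln K}M^{4s^2}L^{-\tau^2/25}.$$

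Because $s^2=49K^4$ and $K\le5\tau$, this says $|U|\le CM^2L^{-c/\tau^2}$. Collecting the errors,

$$S(t)\le C\big(L^{-c/\tau^2}+K^2\varrho+L^{-0.3}\big)\le CL^{-c/\tau^2}.$$

Together with (9), this proves (7) for the nearest-neighbor chain and completes the proof of Theorem 1. ∎

## V. Conclusions

The fluctuations that return once the signal has crossed a split Kitaev ring do not end the GGE regime. For almost every long-range chain they remain small at every late time up to $e^{o(L)}$. After a thermal preparation, they first reach height $\delta$ at time $e^{\Theta(\delta L)}$. The relaxation bounds need only translation invariance and clustering of the initial state, so that state may come from an interacting Hamiltonian.

For the strictly nearest-neighbor chain we have proved the shorter window $\ln t=o((\ln L)^{3/2})$. Dirichlet's approximation theorem, applied to its at most $L/2+1$ frequencies, forces a recurrence by time $e^{O(L)}$. We have not closed the gap between these two scales. Our methods also require a quadratic Hamiltonian after the quench.

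For the analogy with gravitational collapse, the results show that a finite system can keep its apparent thermality, without interruption, for far longer than its crossing time.

## References

[1] W. G. Unruh, Phys. Rev. Lett. **46**, 1351 (1981).

[2] S. Byju, K. Lochan and S. Shankaranarayanan, arXiv:1808.07742.

[3] M. Rigol, V. Dunjko, V. Yurovsky and M. Olshanii, Phys. Rev. Lett. **98**, 050405 (2007).

[4] M. Gluza, C. Krumnow, M. Friesdorf, C. Gogolin and J. Eisert, Phys. Rev. Lett. **117**, 190602 (2016).

[5] M. Gluza, J. Eisert and T. Farrelly, SciPost Phys. **7**, 038 (2019), arXiv:1809.08268.

[6] C. Murthy and M. Srednicki, Phys. Rev. E **100**, 012146 (2019), arXiv:1809.03681.

[7] T. Farrelly, F. G. S. L. Brandão and M. Cramer, Phys. Rev. Lett. **118**, 140601 (2017).

[8] L. Dabelow, P. Vorndamme and P. Reimann, arXiv:2202.00271.

[9] J. Riddell, N. Pagliaroli and Á. M. Alhambra, arXiv:2206.07541.

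[10] M. Kotowski and M. Oszmaniec, arXiv:2601.10409.

[11] C. Gupta and A. J. Short, arXiv:2604.14995.

[12] M. Fagotti and F. H. L. Essler, Phys. Rev. B **87**, 245107 (2013).

[13] S. W. Graham and G. Kolesnik, *Van der Corput's Method of Exponential Sums* (Cambridge University Press, 1991).

[14] P. Borwein, T. Erdélyi and G. Kós, Proc. London Math. Soc. **79**, 22 (1999).

[15] K. Soundararajan, Math. Ann. **342**, 467 (2008).

[16] K. Ford, Proc. London Math. Soc. **85**, 565 (2002), arXiv:1910.08209.

[17] S. B. Stechkin, Trudy Mat. Inst. Steklov **134**, 283 (1975).
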